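\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gup}[1]{g_{\uparrow #1}}

\title{Hypercontractivity on High Dimensional Expanders:\\ a Short Proof via Pointwise Cauchy--Schwarz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hypercontractive inequalities bound the higher moments of a low-degree function in terms of its second moment. Bafna, Hopkins, Kaufman, and Lovett (STOC 2022) proved such an inequality for pseudorandom functions on two-sided high dimensional expanders (HDX). We give a short proof of their theorem that starts from the definition of local-spectral expansion and quotes no earlier result. It gives explicit constants, improves the error term from $\gamma^{1/2}$ to $\gamma$, and needs only one of the two pseudorandomness conditions.

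The simplest previous route to hypercontractivity on HDX, due to Hopkins (STOC 2025), first extends Bourgain's symmetrization theorem to these spaces. We show that for the fourth moment this machinery can be replaced by two applications of Cauchy--Schwarz inside a single face, where the geometry of the complex plays no role.
\end{abstract}

\section{Introduction}
Bonami's Lemma \cite{Bon} says that a degree-$i$ function $p$ on the hypercube satisfies $\norm{p}_4\le 2^{O(i)}\norm{p}_2$. It underlies the KKL Theorem \cite{KKL} and much of boolean function analysis. On the $p$-biased cube, the slice, and the Grassmannian the lemma fails, but versions of it survive for \emph{pseudorandom} functions, those that remain sparse under every small restriction \cite{KLLM,KMMS,KMS}.

Bafna, Hopkins, Kaufman, and Lovett (BHKL) \cite{BHKL}, and independently Gur, Lifshitz, and Liu (GLL) \cite{GLL}, found the same phenomenon on \emph{high dimensional expanders}, which may have bounded degree and so be far from any product space. The consequences include a KKL-type theorem and a description of the non-expanding sets of higher order random walks. Both proofs are long. Hopkins \cite{Hop25} later gave a cleaner argument, which rests on a theory of $q$-norm expansion and a symmetrization theorem for HDX. In this work we prove BHKL's inequality, in its full range of parameters, by a direct computation.

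\subsection{Contributions}
Level $i$ of a function on $k$-faces is a sum $f_i=\sum_A g_A$, with one term for each $i$-subset $A$ of the face. Our proof passes through the \emph{square function} $Q=\sum_A g_A^2$ and has two steps.

\paragraph{From the Fourth Moment to the Square Function:} Expand $f_i^4$ as a sum over quadruples of subsets. If some element lies in exactly one of the four sets, the term has negligible expectation. BHKL sort the other terms by intersection pattern and bound their expectations one vertex at a time, correcting for correlations at each step. Our main observation is that these terms are best bounded \emph{before} taking any expectation. At every individual face their sum is at most $36^iQ^2$, by an inequality valid for arbitrary real numbers.

\paragraph{From the Square Function to the Second Moment:} Each term of $\E[Q^2]$ is an inner product of two functions, $g_A^2$ and $g_B^2$, so spectral expansion applies to it directly. One decorrelation, followed by Bessel's inequality in a link, finishes the proof. This step adapts the product space argument of O'Donnell and Zhao \cite{Zha}, which is also the basis of \cite{Hop25}.

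\section{Background}\label{sec:background}
We follow the conventions of \cite{BHKL}. A $d$-dimensional weighted pure \textbf{simplicial complex} $(X,\Pi)$ is given by a finite family $X(d)$ of $d$-element sets and a distribution $\Pi$ with support $X(d)$. The $j$-element subsets of these sets are the $j$-faces $X(j)$. They carry the law $\pi_j$ of a uniform $j$-subset of a sample from $\Pi$. We write $C_j$ for the real functions on $X(j)$, with norms and inner products taken under $\pi_j$.

The \textbf{link} $X_\tau$ of a face $\tau$ is the complex obtained by conditioning $\Pi$ on containing $\tau$ and then deleting $\tau$. A function $f\in C_k$ restricts to it by $f|_\tau(\sigma)=f(\tau\cup\sigma)$, and $\E_{X_\tau}[f]$ denotes the mean of $f|_\tau$. The \textbf{averaging operators} $D^k_i:C_k\to C_i$ and $U^k_i:C_i\to C_k$ are
\[
D^k_if(\tau)=\E_{X_\tau}[f],\qquad U^k_ig(\sigma)=\binom ki^{-1}\sum_{\tau\subseteq\sigma,\ |\tau|=i}g(\tau).
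\]

The complex is a \textbf{two-sided $\gamma$-local-spectral expander} \cite{DK} if, for every face $\tau$ with $0\le|\tau|\le d-2$, the random walk on the weighted graph $(X_\tau(1),X_\tau(2))$ has operator norm at most $\gamma$ on mean-zero functions. Links inherit this property. Every complex has it for $\gamma=1$, so we assume $\gamma\le1$.

\section{Results}
We first recall the decomposition that BHKL's theorem concerns, and then state their theorem and ours.

\subsection{The Bottom-Up Decomposition}
\begin{definition}[Bottom-Up Decomposition \cite{KMMS,BHKL}]\label{def:BU}
For $f\in C_k$ and $0\le i\le k$, set
\[
\gup i=D^k_if-\sum_{j<i}\binom ijU^i_j\gup j,\qquad f_i=\binom kiU^k_i\gup i .
\]
\end{definition}
The case $i=k$ of the recursion says that $f=f_0+\dots+f_k$.

\subsection{Hypercontractivity}
\begin{definition}[Pseudorandomness \cite{BHKL}]
A function $f\in C_k$ is $(\eps,i)$-pseudorandom if every $\tau\in X(i)$ satisfies both $|\E_{X_\tau}[f]|\le\eps\norm f_\infty$ and $\E_{X_\tau}[f^2]\le\eps\norm f_\infty^2$.
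\end{definition}

\begin{theorem}[Hypercontractivity on HDX {\cite[Theorem 8.1]{BHKL}}]\label{thm:BHKL}
On a two-sided $\gamma$-local-spectral expander with $\gamma\le k^{-\Omega(i)}$, every $(\eps,i)$-pseudorandom $f\in C_k$ satisfies
\[
\E[f_i^4]\le 2^{O(i)}\eps\,\E[f_i^2]\norm f_\infty^2+c_{k,i}\,\eps\gamma^{1/2}\norm{D^k_if}_2^2\norm f_\infty^2,\qquad c_{k,i}\le k^{O(i)}.
\]
\end{theorem}

We prove the following strengthening, which makes no assumption on the size of $\gamma$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $0\le i\le k\le d$, let $f\in C_k$ be any function on a $d$-dimensional two-sided $\gamma$-local-spectral expander, and put $\delta=\max_{\tau\in X(i)}\E_{X_\tau}[f^2]$. Then
\[
\E[f_i^4]\le 180^i\,\delta\,\E[f_i^2]+c_{k,i}\,\gamma\,\delta\,\norm{D^k_if}_2^2,\qquad c_{k,i}=6ik\cdot2880^i\binom ki^4 .
\]
\end{theorem}

Theorem~\ref{thm:BHKL} follows because $\delta\le\eps\norm f_\infty^2$ and $\gamma\le\gamma^{1/2}$. As for the constant, $ik\le i^2\binom ki$ gives $c_{k,i}\le2^{O(i)}\binom ki^5$. This is at most $k^{O(i)}$,\footnote{For $k\ge2$. When $k=1$ no error term is needed, since $|f_i|\le2^i\sqrt\delta$ pointwise.} and it also meets the two other bounds stated in \cite{BHKL}, namely $2^{O(k)}$ and $\max\{2^{O(i)},\binom ki^{O(1)}\}$.

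\section{Discussion}
\subsection{Open Problems}
Our error term comes from adding up $\binom ki^4$ errors in absolute value. Can $c_{k,i}$ be lowered to $2^{O(i)}\mathrm{poly}(k)$? See \cite{Hop26} for KKL-type theorems under weak expansion. We have also treated only the fourth moment. It would be interesting to find an equally short proof for $q$-th moments on HDX with the optimal dependence on $q$, which is known for products \cite{KLM}.

\subsection{Related Work}
\paragraph{Hypercontractivity on HDX:} BHKL adapt the analysis of the slice by Khot, Minzer, Moshkovitz, and Safra \cite{KMMS}. We share their starting point, which is to expand the fourth power and discard terms with a unique element. We do not need their intersection patterns, their induction over vertices, or their separate treatment of vertices of multiplicity two, three, and four. GLL use an induction on the degree, supported by a theory of approximate Efron--Stein decompositions, and obtain $i^{O(i)}$ in place of $2^{O(i)}$.

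The closest work, and the simplest earlier proof we know of, is that of Hopkins \cite{Hop25}. Following \cite{Zha}, it also reduces to a square function. The reduction derives $q$-norm expansion by Riesz--Thorin interpolation, approximately factors the noise operator into coordinate operators, symmetrizes these one at a time by a replacement argument, and then applies Bonami's Lemma on the cube. Here all four steps are replaced by Claim~\ref{claim:pointwise} and the estimate \eqref{eq:unique}. Hopkins' method yields more than ours, including all even moments and a booster theorem. On the other hand, his inequality is stated for $\gamma$ exponentially small in $k$ and has $\norm f_2$ in place of $\norm{f_i}_2$, so it does not contain Theorem~\ref{thm:BHKL}.

\paragraph{Moment Expansions on Product Spaces:} Makarychev, Makarychev, and Zhou \cite{MMZ} and Keevash, Lifshitz, Long, and Minzer \cite[Section 7]{KLLM} also sum over tuples of sets with no unique element. They bound the expectation of each term by norms of its factors, and then appeal to hypercontractivity on a biased cube. Up to the constant, Claim~\ref{claim:pointwise} is implicit in \cite{MMZ}. We prove it directly, and we apply it to the \emph{values} of the components rather than their norms. This is why the step needs no independence.

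\paragraph{Fourier Analysis on HDX:} The second moment facts we use are known, and we include their short proofs. Lemma~\ref{lem:decor} is the swap walk bound of Dikstein and Dinur \cite{DD} (see also \cite{AJT}), written for conditional expectations as in \cite{GLL}. Versions of Lemmas~\ref{lem:kernel} and~\ref{lem:bessel} appear in \cite{DDFH,BHKL,GLL}. The identity \eqref{eq:split} is the restriction formula of \cite{KMMS,BHKL}.

\subsection{Roadmap}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:local} proves the one consequence of expansion that we need, and Section~\ref{sec:BU} deduces approximate orthogonality from it. Section~\ref{sec:hyper} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelims}
From now on $X$ is a two-sided $\gamma$-local-spectral expander and $f\in C_k$. Draw a face from $\pi_k$ and list its vertices in uniformly random order as $x=(x_1,\dots,x_k)$. We regard elements of $C_k$ as symmetric functions of $x$. For $S\subseteq[k]$ and any function $h$ of $x$, symmetric or not, let
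\[
E_Sh=\E[h\mid x_S].
\]
Three facts follow directly from the definitions.
\begin{enumerate}
\item $E_S$ is the orthogonal projection onto the functions of $x_S$. If $S\subseteq T$, then $E_SE_T=E_TE_S=E_S$.
\item The face underlying $x_S$ has law $\pi_{|S|}$, and $E_Sf=D^k_{|S|}f(x_S)$. Hence $\norm{E_Sf}_2\le\norm{D^k_mf}_2$ whenever $|S|\le m\le k$.
\item Given $x_R$ with underlying face $\tau$, the other coordinates form a random ordered $(k-|R|)$-face of $X_\tau$.
\end{enumerate}

\section{Localization}\label{sec:local}
On a product space, $E_SE_T=E_{S\cap T}$. On an HDX the same holds up to a small error in $\ell_2$ operator norm.

\begin{lemma}[Decorrelation]\label{lem:decor}
For all $S,T\subseteq[k]$,
\[
\norm{E_SE_T-E_{S\cap T}}\le|S\setminus T|\,|T\setminus S|\,\gamma .
\]
\end{lemma}
\begin{proof}
We induct on $|S\triangle T|$. If one set contains the other, the operator is zero.

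Suppose $S=R\cup\{s\}$ and $T=R\cup\{t\}$ for distinct $s,t\notin R$. Then $(E_SE_T-E_R)h=E_Su$, where $u=(E_T-E_R)h$ has $\norm u_2\le\norm h_2$. Given $x_R$, the pair $(x_s,x_t)$ is a random edge of a link, $u$ is a mean-zero function of $x_t$, and $E_Su$ is its image under the random walk. So $E_R[(E_Su)^2]\le\gamma^2E_R[u^2]$, and we average over $x_R$.

In the remaining case we may assume $|S\setminus T|\ge2$, by taking adjoints if necessary. Choose $S\cap T\subsetneq S'\subsetneq S$ and write
\[
E_SE_T-E_{S\cap T}=(E_SE_{S'\cup T}-E_{S'})E_T+(E_{S'}E_T-E_{S\cap T}).
\]
By induction the two terms have norms at most $|S\setminus S'|\,|T\setminus S|\,\gamma$ and $|S'\setminus T|\,|T\setminus S|\,\gamma$, which add up to the stated bound.
\end{proof}

\section{The Bottom-Up Decomposition}\label{sec:BU}
For $A\subseteq[k]$, call $g_A=\gup{|A|}(x_A)$ the \emph{$A$-component} of $f$. Definition~\ref{def:BU} says that $E_Af=\sum_{S\subseteq A}g_S$ and $f_i=\sum_{|A|=i}g_A$. By inclusion-exclusion,
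\begin{equation}\label{eq:explicit}
g_A=\sum_{S\subseteq A}(-1)^{|A\setminus S|}E_Sf .
\end{equation}
A component nearly vanishes when any one of its coordinates is averaged out.

\begin{lemma}\label{lem:kernel}
If $|A|=m$ and $A\not\subseteq T$, then $\norm{E_Tg_A}_2\le2^mmk\gamma\norm{D^k_mf}_2$.
\end{lemma}
\begin{proof}
Fix $j\in A\setminus T$. Pairing $S$ with $S\triangle\{j\}$ shows that $\sum_{S\subseteq A}(-1)^{|A\setminus S|}E_{S\cap T}=0$. Therefore
\[
E_Tg_A=\sum_{S\subseteq A}(-1)^{|A\setminus S|}(E_TE_S-E_{S\cap T})E_Af,
\]
and Lemma~\ref{lem:decor} bounds each of the $2^m$ terms by $mk\gamma\norm{D^k_mf}_2$.
\end{proof}

\begin{lemma}[Approximate Parseval and Bessel]\label{lem:bessel}
Let $\mathcal A$ be a family of $n$ subsets of $[k]$, each of size $m$. Put $G=\sum_{A\in\mathcal A}g_A$, $W=\sum_{A\in\mathcal A}\norm{g_A}_2^2$, and $\eta=n^24^mmk\gamma\norm{D^k_mf}_2^2$. Then
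\[
W\le\norm G_2^2+\eta\qquad\text{and}\qquad W\le\norm f_2^2+3\eta .
\]
\end{lemma}
\begin{proof}
For $A,B\in\mathcal A$, \eqref{eq:explicit} gives $\ip{g_A,g_B}=\sum_{S\subseteq B}(-1)^{|B\setminus S|}\ip{E_Sg_A,E_Sf}$. Lemma~\ref{lem:kernel} applies to every term unless $S=B=A$, and that term equals $\ip{g_A,f}$. Thus
\[
\big|\ip{g_A,g_B}-\mathbf 1_{A=B}\ip{g_A,f}\big|\le4^mmk\gamma\norm{D^k_mf}_2^2 .
\]
Summing over $A\ne B$ gives $|\norm G_2^2-W|\le\eta$, and summing over $A=B$ gives $|W-\ip{G,f}|\le\eta$. It follows that $0\le\norm{f-G}_2^2\le\norm f_2^2-W+3\eta$.
\end{proof}

\section{Hypercontractivity on HDX}\label{sec:hyper}
We now prove Theorem~\ref{thm:main}. In this section $A,B,A_1,\dots,A_4$ range over the $i$-subsets of $[k]$, and
\[
Q=\sum_Ag_A^2,\qquad N=\binom ki,\qquad\nu=\norm{D^k_if}_2,\qquad\xi=16^i\,ik\gamma\,\delta\nu^2 .
\]
Every error will be a multiple of $\xi$. The bound $E_S[f^2]\le\delta$ holds pointwise for $|S|=i$ by the definition of $\delta$, and for $|S|\le i$ by averaging. For such $S$ we therefore have $|E_Sf|\le\sqrt\delta$, as well as $\norm{E_Sf}_2\le\nu$. So if $u$ is a signed sum of at most $2^i$ of these functions $E_Sf$, for example $u=g_A$, then
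\begin{equation}\label{eq:crude}
\norm u_\infty\le2^i\sqrt\delta\qquad\text{and}\qquad\norm u_2\le2^i\nu .
\end{equation}

Call $(A_1,A_2,A_3,A_4)$ \textbf{covered} if each of the four sets lies in the union of the other three. The theorem rests on two claims, the first of which does not involve the complex.

\begin{claim}\label{claim:pointwise}
For any real numbers $(a_A)$,
\[
\sum_{(A_1,\dots,A_4)\text{ covered}}a_{A_1}a_{A_2}a_{A_3}a_{A_4}\le36^i\Big(\sum_Aa_A^2\Big)^2 .
\]
\end{claim}

\begin{claim}\label{claim:square}
$\E[Q^2]\le5^i\big(\delta\,\E[f_i^2]+5N^3\xi\big)$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Expand $f_i^4$ into the $N^4$ products $g_{A_1}g_{A_2}g_{A_3}g_{A_4}$. Suppose a quadruple is not covered, say $A_1\not\subseteq T=A_2\cup A_3\cup A_4$. Then Lemma~\ref{lem:kernel} and \eqref{eq:crude} give
\begin{equation}\label{eq:unique}
\E[g_{A_1}g_{A_2}g_{A_3}g_{A_4}]=\ip{E_Tg_{A_1},\,g_{A_2}g_{A_3}g_{A_4}}\le(2^iik\gamma\nu)(8^i\delta\nu)=\xi .
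\end{equation}
For the covered quadruples, apply Claim~\ref{claim:pointwise} at each point $x$ with $a_A=g_A(x)$. Together with Claim~\ref{claim:square} this yields
\[
\E[f_i^4]\le36^i\,\E[Q^2]+N^4\xi\le180^i\,\delta\,\E[f_i^2]+6\cdot180^iN^4\xi,
\]
and the last term equals $c_{k,i}\gamma\delta\nu^2$.
\end{proof}

\subsection{Proving Claim~\ref{claim:pointwise}}
We cut each quadruple into two pairs, along the set of elements that the pairs share.

\begin{proof}
We may assume that all $a_A\ge0$. For $P,Z\subseteq[k]$ put
\[
w_P=\sum_{A\supseteq P}a_A^2,\qquad b_Z=\sum_{(A,B):\ A\triangle B\,\subseteq\,Z\,\subseteq\,A\cup B}a_Aa_B .
\]
If $(A_1,\dots,A_4)$ is covered and $Z=(A_1\cup A_2)\cap(A_3\cup A_4)$, then both $(A_1,A_2)$ and $(A_3,A_4)$ occur in $b_Z$. So the sum to be bounded is at most $\sum_{|Z|\le2i}b_Z^2$.

Group the pairs in $b_Z$ according to $P=A\cap Z$ and $P'=B\cap Z$. Since $P\cup P'=Z$, there are at most $3^{|Z|}\le9^i$ groups. Within a group $A$ and $B$ determine each other, because they agree outside $Z$. By Cauchy--Schwarz the group therefore contributes at most $\sqrt{w_Pw_{P'}}$ to $b_Z$. A second application of Cauchy--Schwarz, across the groups, gives
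\[
\sum_{|Z|\le2i}b_Z^2\le9^i\sum_Z\ \sum_{P\cup P'=Z}w_Pw_{P'}=9^i\Big(\sum_Pw_P\Big)^2=9^i\Big(2^i\sum_Aa_A^2\Big)^2.\qedhere
\]
\end{proof}

\subsection{Proving Claim~\ref{claim:square}}
Since $\E[Q^2]=\sum_A\ip{g_A^2,Q}$, we fix $A$ and bound $\ip{g_A^2,Q}$. To do so we express each $g_B$ through components of restrictions of $f$.

\begin{proof}
Each $B$ is uniquely $T\cup V$, where $T\subseteq A$ and $V$ belongs to the family $\mathcal V_T$ of $(i-|T|)$-subsets of $[k]\setminus A$. In particular $|\mathcal V_T|\le N$. By \eqref{eq:explicit},
\begin{equation}\label{eq:split}
g_{T\cup V}=\sum_{R\subseteq T}(-1)^{|T\setminus R|}h_{R,V},\qquad\text{where}\quad h_{R,V}=\sum_{S\subseteq V}(-1)^{|V\setminus S|}E_{R\cup S}f .
\end{equation}
Cauchy--Schwarz then gives the pointwise bound
\begin{equation}\label{eq:Q}
Q\le\sum_{R\subseteq T\subseteq A}2^{|T|}\sum_{V\in\mathcal V_T}h_{R,V}^2 .
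\end{equation}

Fix $R\subseteq T\subseteq A$. The function $g_A^2$ depends only on $x_A$, the function $h_{R,V}^2$ depends only on $x_{R\cup V}$, and $A\cap(R\cup V)=R$. By \eqref{eq:crude}, both have $\ell_2$-norm at most $4^i\sqrt\delta\,\nu$. Lemma~\ref{lem:decor} therefore gives
\begin{equation}\label{eq:decor}
\ip{g_A^2,h_{R,V}^2}=\ip{g_A^2,E_AE_{R\cup V}[h_{R,V}^2]}\le\ip{g_A^2,E_R[h_{R,V}^2]}+\xi .
\end{equation}
Once $x_R$ is fixed, with underlying face $\tau$, the function $h_{R,V}$ is exactly the $V$-component of $f|_\tau$ in the link $X_\tau$. We apply the second inequality of Lemma~\ref{lem:bessel} in that link, where $\norm{f|_\tau}_2^2=E_R[f^2]\le\delta$. This shows that, pointwise,
\begin{equation}\label{eq:link}
\sum_{V\in\mathcal V_T}E_R[h_{R,V}^2]\le(1+3N^24^iik\gamma)\,\delta .
\end{equation}
Combining \eqref{eq:decor} and \eqref{eq:link}, and using $\norm{g_A}_2^2\le4^i\nu^2$ in the error term,
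\[
\sum_{V\in\mathcal V_T}\ip{g_A^2,h_{R,V}^2}\le\delta\norm{g_A}_2^2+3N^2\xi+N\xi\le\delta\norm{g_A}_2^2+4N^2\xi .
\]

The weights in \eqref{eq:Q} add up to $\sum_{T\subseteq A}4^{|T|}=5^i$, so $\ip{g_A^2,Q}\le5^i(\delta\norm{g_A}_2^2+4N^2\xi)$. Finally, the first inequality of Lemma~\ref{lem:bessel} gives $\delta\sum_A\norm{g_A}_2^2\le\delta\,\E[f_i^2]+N^2\xi$. Summing over $A$, we conclude that
\[
\E[Q^2]\le5^i\Big(\delta\sum_A\norm{g_A}_2^2+4N^3\xi\Big)\le5^i\big(\delta\,\E[f_i^2]+5N^3\xi\big).\qedhere
\]
\end{proof}

\begin{remark}
Expansion entered only through the two-coordinate case of Lemma~\ref{lem:decor}, in $X$ and in its links. That case is the definition of a \emph{$\gamma$-product} \cite{GLL,Hop25}. The proof therefore applies to every function on a $\gamma$-product with $k$ coordinates. One takes \eqref{eq:explicit} as the definition of $g_A$, puts $\delta=\max_{|A|=i}\norm{E_A[f^2]}_\infty$, and reads $\norm{D^k_mf}_2$ as $\max_{|S|=m}\norm{E_Sf}_2$.
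\end{remark}

\end{document}
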